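\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Blow-up for fractional BBM equations]{Finite time blow-up for large solutions of the supercritical fractional BBM equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Benjamin--Bona--Mahony equation with a quadratic or odd power nonlinearity. Throughout the energy-supercritical range, a smooth decaying solution blows up in finite time if its Hamiltonian is negative or exceeds an explicit multiple of its energy. In the quadratic case, every hump of large amplitude therefore blows up when $0<\alpha<1/3$, as conjectured by Klein and Saut. The proof rests on a Riccati inequality for the quotient of two virial functionals.
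\end{abstract}

\maketitle

\section{Introduction}

\noindent We study real solutions of the fractional Benjamin--Bona--Mahony (BBM) equation
\begin{align}\label{main}
\left\{\begin{array}{l}
(1+|D|^\alpha)\partial_t u+\partial_x(u+\mu u^p)=0,\quad x\in\R,\\
u(0,x)=\varphi(x).
\end{array}\right.
\end{align}
Here $|D|^\alpha$ has symbol $|\xi|^\alpha$, $0<\alpha<1$ and $\mu\neq0$. Throughout, \emph{either $p=2$ or $p\ge3$ is an odd integer}. The main case is $p=2$, $\mu=\frac12$, for which the equation reads $u_t+u_x+uu_x+|D|^\alpha u_t=0$.

Write $\Lambda=1+|D|^\alpha$. The flow conserves the energy and the Hamiltonian,
\[
P(u)=\frac12\int u\,\Lambda u\,dx,\qquad H(u)=\int\Big(\frac{u^2}2+\frac{\mu u^{p+1}}{p+1}\Big)dx .
\]
The energy space $H^{\alpha/2}$ embeds in $L^{p+1}$ exactly when
\[
\alpha\ge\alpha_c:=\frac{p-1}{p+1}.
\]
We call \eqref{main} energy-critical if $\alpha=\alpha_c$ and energy-supercritical if $\alpha<\alpha_c$. For $p=2$ the critical value is $\frac13$.

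Our aim is to prove that large solutions of the supercritical equation blow up. For $p=2$ and $\alpha\ge1$, which includes the classical model of \cite{bbm}, smooth solutions are global; see \cite{asb} for $\alpha=1$ and \cite{bar} for recent results on other powers. For $p=2$ and $\alpha<1$, the local theory is developed in \cite{lps,hm}, and Nilsson \cite{nil} showed that data of small size $\delta$ have lifespan at least of order $\delta^{-2}$. On the basis of computations, Klein and Saut \cite{ks} conjectured that large single-hump data form a singularity in finite time when $0<\alpha\le\frac13$. The cubic equation was studied numerically in \cite{ksw}. We know of no published proof of this conjecture for any $\alpha$.

For Schr\"odinger equations, blow-up can be read off from the conserved quantities by Glassey's convexity argument \cite{gl}. For nonlocal dispersion, Fr\"ohlich and Lenzmann \cite{frl} and Cho, Hwang, Kwon and Lee \cite{chkl} placed a fractional operator inside the moment, and our moment $\cP$ below has this form too. The waves of \eqref{main} drift, however, and no convexity identity is available. Instead we compare the speeds at which $H$ and $P$ are transported. Such a comparison was made by Tao \cite{tao} for the defocusing generalized KdV equation. Weighted versions of $H$ and $P$ were used for $\alpha=2$ by El Dika \cite{eld} and by Kwak and Mu\~noz \cite{km} to prove stability and decay.

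We use exponential weights, as Kato \cite{kato} did for KdV. The obstacle is that the kernel of $\Lambda^{-1}$ decays only algebraically, so the flow does not preserve fast decay (see \cite{frr}). We therefore split off a small remainder that absorbs the tails, and show that the rest of the solution has a finite exponential moment. (See Proposition \ref{mom prop}.) For this we assume
\begin{align}\label{data}
\varphi\in H^2(\R),\qquad x\varphi',\ x\varphi''\in L^2(\R).
\end{align}

Each $\varphi\in H^2$ gives a unique maximal solution $u\in C([0,T^*);H^2)\cap C^1([0,T^*);H^1)$, and $\limsup_{t\nearrow T^*}\|u_x(t)\|_{L^\infty}=\infty$ if $T^*=T^*(\varphi)$ is finite. A short proof is in the last section. Our blow-up condition is
\begin{align}\label{crit}
H(\varphi)<0\qquad\text{or}\qquad H(\varphi)>c_*P(\varphi),\qquad\text{where}\quad c_*=\frac{2(p-1)}{2(p-1)-\alpha}.
\end{align}
Note that $1<c_*\le\frac65$ for $\alpha\le\alpha_c$, while the linear equation always has $0\le H\le P$. The supercritical and the critical case are treated in turn.

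\begin{theorem}\label{blow}
Let $0<\alpha<\alpha_c$ and let $\varphi$ satisfy \eqref{data}.
\begin{enumerate}
\item[(i)] If \eqref{crit} holds, then $T^*(\varphi)<\infty$.
\item[(ii)] If $\int\varphi^{p+1}dx\neq0$, there is $C=C(\varphi,\alpha,p,\mu)$ such that
\[
C^{-1}A^{1-p}\le T^*(A\varphi)\le CA^{1-p}\qquad\text{for all }A\ge C.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{blow2}
Let $\alpha=\alpha_c$ and let $\varphi$ satisfy \eqref{data} and \eqref{crit}. Then either $T^*(\varphi)<\infty$, or $\sup_{t\ge0}\|u(t)\|_{L^\infty}=\infty$.
\end{theorem}

Condition \eqref{crit} is open and requires neither symmetry nor steepness. Part (ii) covers every nonzero profile when $p$ is odd, and every nonzero profile of one sign when $p=2$. For example, take $p=2$, $\mu=\frac12$ and $\varphi=\beta\operatorname{sech}^2x$. Since $\|\varphi'\|_{L^2}\le\|\varphi\|_{L^2}$, we have $P\le\|\varphi\|_{L^2}^2$, and $H=\frac12(1+\frac4{15}\beta)\|\varphi\|_{L^2}^2$. So the solution blows up for every $\alpha<\frac13$ if $\beta\ge\frac{21}4$ or $\beta<-\frac{15}4$.

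Both parts of Theorem \ref{blow} are proved up to the critical exponent, and no criterion like \eqref{crit} can hold above it. Indeed, for $\alpha_c<\alpha<1$ there is a smooth positive solution of $|D|^\alpha Q+Q=Q^p$ with $|Q|+|xQ'|\lesssim(1+|x|)^{-1-\alpha}$ \cite{fl}. Iterating $Q=\Lambda^{-1}Q^p$ shows that $Q$ satisfies \eqref{data}. If $\lambda\notin[0,1]$ and $\mu b^{p-1}=\lambda-1$, then
\[
u=b\,Q\big((1-\lambda^{-1})^{1/\alpha}(x-\lambda t)\big)
\]
is a global solution of \eqref{main}. Its profile satisfies $\lambda\Lambda u=u+\mu u^p$, so
\[
H(u)=\frac{2\lambda}{p+1}P(u)+\frac{p-1}{2(p+1)}\|u\|_{L^2}^2 .
\]
Hence $|H|/P$ is arbitrarily large on global solutions.

To prove the theorems we introduce versions $\cH$ and $\cP$ of $H$ and $P$ with weight $e^{x/R}$, where $R$ is large. We show that their quotient $c=\cH/\cP$ obeys
\begin{align}\label{riccati}
c'(t)\ge\frac\delta R\,c(t)^2
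\end{align}
for some $\delta>0$. A smooth solution cannot satisfy this for long.

Some questions remain. At the endpoint $\alpha=\frac13$ of the Klein--Saut conjecture we obtain only the alternative in Theorem \ref{blow2}. We do not determine the shape of the singularity, which is predicted in \cite{ks} to be a cusp. Even powers $p\ge4$ are excluded because we need the conserved quantities to bound $\|u^p\|_{L^1}$.

Section \ref{sec blow} derives both theorems from Proposition \ref{mom prop}, which is proved in Section \ref{sec mom}. The appendix contains the local theory.

\subsection*{Notations}
\noindent We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and
\[
(f,g)=\langle f,\Lambda g\rangle,\qquad \|f\|^2=(f,f),\qquad \theta=|D|^\alpha\Lambda^{-1}.
\]
Fourier multipliers are identified with their symbols, so that $0\le\theta<1$. We set $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$ and $a_+=\max(a,0)$. We fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Unless stated otherwise, constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on $\alpha,p,\mu$ and $\chi$.

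\section{Finite time blow-up}\label{sec blow}

It is convenient to allow any coefficient $\ep\in[-1,1]$ in the linear term. Thus we consider
\begin{align}\label{eqn}
\partial_tu+\Omega h(u)=0,\qquad \Omega=\partial_x\Lambda^{-1},\qquad h(u)=\ep u+\mu u^p,
\end{align}
with Hamiltonian $H_\ep(u)=\int(\frac\ep2u^2+\frac\mu{p+1}u^{p+1})dx$. The reflection $x\mapsto-x$ changes the signs of $\ep$, $\mu$ and $H_\ep$, and preserves \eqref{data}. So both cases of \eqref{crit} reduce to
\begin{align}\label{crit2}
H_\ep(\varphi)>\ep_+\,c_*P(\varphi).
\end{align}

Let $K$ be the convolution kernel of $\Omega$. For $R\ge1$, let $\Omega_R$ be convolution with $\chi(x/R)K(x)$. We first conjugate this operator by the weight.

\begin{lemma}\label{conj}
There is a Fourier multiplier $\cE_R$ with $|\cE_R(\xi)|\lesssim R^{-\alpha}$ such that
\[
e^{\frac x{2R}}\,\Omega_R\,e^{-\frac x{2R}}=\Big(\partial_x-\frac{1-\alpha\theta}{2R}-\frac{\cE_R}R\Big)\Lambda^{-1}.
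\]
\end{lemma}

\begin{proof}
The symbol of $\Omega$ is $i\omega$, where $\omega(\xi)=\xi/\Lambda(\xi)$, and
\[
\omega'=\frac{1-\alpha\theta}{\Lambda}=\frac{1-\alpha}\Lambda+\frac\alpha{\Lambda^2}.
\]
Since $|\Lambda(\xi-s)-\Lambda(\xi)|\le|s|^\alpha$ and $\Lambda\ge1$, we have $|\omega'(\xi-s)-\omega'(\xi)|\le2|s|^\alpha/\Lambda(\xi)$. Therefore
\[
|\omega(\xi-s)-\omega(\xi)+s\,\omega'(\xi)|\le2|s|^{1+\alpha}/\Lambda(\xi).
\]
The conjugated operator has kernel $\rho(x/R)K(x)$, with $\rho(x)=\chi(x)e^{x/2}$. Its symbol is
\[
\frac1{2\pi}\int i\,\omega\Big(\xi-\frac\zeta R\Big)\widehat\rho(\zeta)\,d\zeta
=i\rho(0)\,\omega(\xi)-\frac{\rho'(0)}R\,\omega'(\xi)+O\Big(\frac{R^{-1-\alpha}}{\Lambda(\xi)}\Big).
\]
As $\rho(0)=1$ and $\rho'(0)=\frac12$, the lemma follows.
\end{proof}

Next we describe the decomposition supplied by Proposition \ref{mom prop}. Let $0<\eta\le1$ and $R^{-\alpha}\le\eta$. Suppose that on an interval $[0,T]$ we have $u=r+v$, where $r,v\in C([0,T];H^2)\cap C^1([0,T];H^1)$ and
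\begin{gather}
\|r\|_{L^\infty}+R\|r_x\|_{L^\infty}+R\|r_t\|_{L^\infty}\le\eta,\label{A}\\
\partial_tv+\Omega_R\big(h(r+v)-h(r)\big)=0,\qquad v(0)=\chi(x_+/R)\,\varphi,\label{B}\\
q:=e^{\frac x{2R}}v\in L^\infty([0,T];H^1).\label{C}
\end{gather}
Put
\[
g=h(r+v)-h(r),\qquad G(r,v)=\int_0^v\big(h(r+s)-h(r)\big)ds,\qquad z=\Lambda^{-1}\big(e^{\frac x{2R}}g\big).
\]
The two virial functionals are
\[
\cP=\frac12\|q\|^2,\qquad \cH=\int e^{x/R}G(r,v)\,dx .
\]
Errors will be measured by $N=\int e^{x/R}(v^2+|v|^p)\,dx$.

\begin{lemma}\label{virial}
Assume \eqref{A}--\eqref{C}. Then $\cP$ and $\cH$ are Lipschitz on $[0,T]$, and for almost every $t$,
\begin{align}
R\,\cH'&=\tfrac12\big(z,(1-\alpha\theta)z\big)+O\big(\eta(\|z\|^2+N)\big),\label{dH}\\
R\,\cP'&=\tfrac12\big(q,(2-\alpha\theta)z\big)-\cH+O\big(\eta(\|q\|\,\|z\|+N)\big),\label{dP}\\
(q,z)&=2\cH+(p-1)\big(\cH-\tfrac\ep2\|q\|_{L^2}^2\big)+O(\eta N).\label{qz}
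\end{align}
If $\cP(0)>0$, then $\cP>0$ on $[0,T]$. If $\eta$ is small enough, then $N\lesssim\cP+|\cH|$.
\end{lemma}

\begin{proof}
We have $g=bv$, where
\begin{align}\label{b}
b=\int_0^1h'(r+sv)\,ds,\qquad b-\ep\in C([0,T];H^2).
\end{align}
Hence $z=\Lambda^{-1}(bq)\in L^\infty H^{1+\alpha}$. By \eqref{B} and Lemma \ref{conj},
\begin{align}\label{qt}
\partial_tq=-\partial_xz+\frac1{2R}(1-\alpha\theta)z+\frac1R\,\cE_Rz\in L^\infty H^\alpha .
\end{align}
Also $\cH=\int q^2\,G(r,v)v^{-2}\,dx$, and $G(r,v)v^{-2}$ is a polynomial in $r$ and $v$. So $\cP$ and $\cH$ are Lipschitz and may be differentiated by the chain rule.

The monomials of $G$ and $vg$ that contain $r$ are multiples of $r^{p+1-j}v^j$ with $2\le j\le p$. Since $|r|\le\eta\le1$, we get $|\partial_rG|\lesssim v^2+|v|^p$ and
\begin{align}\label{poly}
\Big|G-\frac\ep2v^2-\frac{\mu}{p+1}v^{p+1}\Big|+\big|vg-\ep v^2-\mu v^{p+1}\big|\lesssim\eta\,(v^2+|v|^p).
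\end{align}
As $(q,z)=\int e^{x/R}vg\,dx$, this gives \eqref{qz}.

Since $\partial_vG=g$, we have
\[
\cH'=(z,\partial_tq)+\int e^{x/R}\,\partial_rG\;r_t\,dx .
\]
Inserting \eqref{qt}, and using $(z,\partial_xz)=0$ and \eqref{A}, we obtain \eqref{dH}.

For $\cP'=(q,\partial_tq)$ we use $v_xg=\partial_x(G(r,v))-r_x\,\partial_rG$ to compute
\[
-(q,\partial_xz)=\int e^{x/R}\Big(v_x+\frac v{2R}\Big)g\,dx
=\frac{(q,z)}{2R}-\frac{\cH}R-\int e^{x/R}\,\partial_rG\;r_x\,dx .
\]
With \eqref{qt} and \eqref{A}, this proves \eqref{dP}.

The functions $r$ and $v$ are bounded on $[0,T]\times\R$. So $\|z\|^2+N+|\cH|\le M\cP$ for some $M$ depending on the solution. Then \eqref{dP} bounds $|\cP'|$ by a multiple of $\cP$, and $\cP$ cannot reach zero.

The last claim is trivial for $p=2$. For odd $p$ we have $|v|^p\le v^2+v^{p+1}$, and \eqref{poly} gives $\int e^{x/R}v^{p+1}dx\lesssim|\cH|+\cP+\eta N$. The term $\eta N$ is absorbed when $\eta$ is small.
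\end{proof}

The next lemma is the heart of the proof. It is the only place where $\alpha_c$ and $c_*$ enter.

\begin{lemma}\label{key}
Let $c_0>0$, and set
\[
\kappa_1=\frac{\alpha(p+1)(\alpha_c-\alpha)}{2(1-\alpha)},\qquad
\kappa_2=\frac{\alpha(p-1)}2\Big(\frac1{c_*}-\frac{\ep_+}{c_0}\Big).
\]
There are $\eta_0,C_0>0$, depending on $c_0$ but not on $\ep$, with the following property. Assume \eqref{A}--\eqref{C} with $\eta\le\eta_0$ and $\cP(0)>0$, and let $c=\cH/\cP$. Then at almost every time at which $c\ge c_0$,
\begin{align}\label{key ineq}
2R\,\cP\,c'\ge c^2\Big(\kappa_1\big\||D|^{\alpha/2}q\big\|_{L^2}^2+\kappa_2\|q\|_{L^2}^2-C_0\,\eta\,\cP\Big).
\end{align}
\end{lemma}

\begin{proof}
In this proof constants may depend on $c_0$. Write
\[
a=(q,\theta q)=\big\||D|^{\alpha/2}q\big\|_{L^2}^2,\qquad m=(q,(1-\theta)q)=\|q\|_{L^2}^2,\qquad \sigma=z-cq .
\]
Then $2\cP=a+m$ and $2\cH=c\|q\|^2$. Since $c\ge c_0$, Lemma \ref{virial} gives $N\lesssim c\,\cP$.

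We have $\cP c'=\cH'-c\cP'$. So \eqref{dH} and \eqref{dP} yield
\begin{align*}
2R\,\cP c'&=\big(z,(1-\alpha\theta)z\big)-c\big(q,(2-\alpha\theta)z\big)+c^2\|q\|^2+O\big(\eta(\|\sigma\|^2+c^2\cP)\big)\\
&=\big(\sigma,(1-\alpha\theta)\sigma\big)-\alpha c\,(\sigma,\theta q)+O\big(\eta(\|\sigma\|^2+c^2\cP)\big).
\end{align*}
We add and subtract $\alpha c\,(\sigma,q)$. Using $1-\alpha\theta\ge1-\alpha$, we get
\[
2R\,\cP c'\ge I+I\!I-C\eta\,c^2\cP,
\]
where
\[
I=(1-C\eta)\big(\sigma,(1-\alpha\theta)\sigma\big)-\alpha c\,\big(\sigma,(1+\theta)q\big),\qquad I\!I=\alpha c\,(\sigma,q).
\]

For $I$ we complete the square at each frequency. This gives
\[
I\ge-\frac{\alpha^2c^2}{4(1-C\eta)}\Big(q,\frac{(1+\theta)^2}{1-\alpha\theta}\,q\Big).
\]
The function $(1+\theta)^2/(1-\alpha\theta)$ is convex on $[0,1]$. It is therefore at most $\frac4{1-\alpha}\theta+(1-\theta)$, and
\begin{align}\label{I}
I\ge-c^2\Big(\frac{\alpha^2}{1-\alpha}\,a+\frac{\alpha^2}4\,m\Big)-C\eta\,c^2\cP .
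\end{align}

For $I\!I$ we use \eqref{qz}:
\[
(\sigma,q)=(q,z)-2\cH=\frac{p-1}2\big(c(a+m)-\ep m\big)+O(\eta\,c\,\cP).
\]
Hence
\begin{align}\label{II}
I\!I\ge\frac{\alpha(p-1)}2\,c^2\Big(a+\Big(1-\frac{\ep_+}{c_0}\Big)m\Big)-C\eta\,c^2\cP .
\end{align}
Finally, $\kappa_1=\frac{\alpha(p-1)}2-\frac{\alpha^2}{1-\alpha}$ and $\frac1{c_*}=1-\frac\alpha{2(p-1)}$. Adding \eqref{I} and \eqref{II} gives \eqref{key ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
(i) We may assume \eqref{crit2}. Choose $c_0$ with
\[
\ep_+c_*<c_0<H_\ep(\varphi)/P(\varphi).
\]
Then $\kappa_1,\kappa_2>0$. We fix, in this order,
\[
\delta=\tfrac12\min(\kappa_1,\kappa_2),\qquad \eta=\min(1,\eta_0,2\delta/C_0),\qquad \tau=\frac1{\delta c_0}.
\]

The initial values of $\cP$ and $\cH$ are determined by $v(0)=\chi(x_+/R)\varphi$ and $r(0)=\varphi-v(0)$. We have $v(0)=\varphi$ for $x\le R/2$ and $v(0)=0$ for $x\ge R$. By dominated convergence, as $R\to\infty$,
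\[
q(0)\to\varphi\ \text{ in }H^1,\qquad \cH(0)\to H_\ep(\varphi),
\]
uniformly in $\ep$. Fix $R$ so large that $\cP(0)>0$, $c(0)>c_0$, $R^{-\alpha}\le\eta$, and $R\ge R_0(\varphi,\tau,\eta)$ in Proposition \ref{mom prop}.

Suppose that $T^*>\tau R$. Then \eqref{A}--\eqref{C} hold with $T=\tau R$, and $c$ is Lipschitz on $[0,\tau R]$ by Lemma \ref{virial}. As long as $c\ge c_0$, the bracket in \eqref{key ineq} is at least $4\delta\cP-2\delta\cP$. This is \eqref{riccati}. So $c$ increases, stays above $c_0$, and satisfies
\[
0<\frac1{c(\tau R)}\le\frac1{c(0)}-\delta\tau<0 .
\]
This contradiction proves that $T^*\le\tau R$.

(ii) Let $u$ solve \eqref{main} with datum $A\varphi$. Then $A^{-1}u(A^{1-p}t,x)$ solves \eqref{eqn} with $\ep=A^{1-p}$ and datum $\varphi$. After a reflection if necessary, we have $H_0(\varphi)>0$ and $|\ep|=A^{1-p}$. For all small $|\ep|$ we can take $c_0=H_0(\varphi)/(2P(\varphi))$ in the argument above. Then $\kappa_2$ is bounded below, so $\delta$, $\eta$, $\tau$ and $R$ can be chosen independently of $\ep$. The rescaled lifespan is thus bounded above uniformly in $A$. It is bounded below uniformly by Proposition \ref{local}.
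\end{proof}

\begin{proof}[Proof of Theorem \ref{blow2}]
Suppose that $T^*=\infty$ and $|u|\le B$ everywhere. Choose $c_0$ as before, so that $\kappa_1=0$ and $\kappa_2>0$. Any decomposition satisfying \eqref{A} has $|r|\le1$ and $|v|\le B+1$. Hence $\cH\le C_B\|q\|_{L^2}^2$, with $C_B$ independent of $R$ and $\eta$. At times when $c\ge c_0$, it follows that
\[
\kappa_2\|q\|_{L^2}^2\ge4\delta\cP,\qquad\text{where}\quad\delta=\frac{\kappa_2c_0}{4C_B}.
\]
With this $\delta$, the proof of Theorem \ref{blow}(i) gives $T^*<\infty$, a contradiction.
\end{proof}

\section{Propagation of the exponential moment}\label{sec mom}

We now construct the decomposition used above. We begin with bounds for the kernel. Rotating the contour in the Fourier integral shows that the kernel of $\Lambda^{-1}$ is
\[
k(x)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{s^\alpha\,e^{-s|x|}}{1+2s^\alpha\cos(\pi\alpha/2)+s^{2\alpha}}\,ds .
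\]
The integrand is at most $\min(s^\alpha,s^{-\alpha})e^{-s|x|}$. Hence, for $x\ne0$ and $0\le j\le3$,
\begin{align}\label{kernel}
|\partial^jk(x)|\lesssim\min\big(|x|^{\alpha-1-j},\,|x|^{-1-\alpha-j}\big).
\end{align}
Thus $K=k'$ is odd and $xK\in L^1$.

Write $\Omega_\infty=\Omega$. For $1\le R\le\infty$ the operator $\Omega_R$ is skew-adjoint. For bounded Lipschitz $b$, integration by parts gives
\begin{align}\label{comm}
[\Omega_R,b]f(x)=\int\chi\Big(\frac{x-y}R\Big)K(x-y)\big(b(y)-b(x)\big)f(y)\,dy .
\end{align}
The kernel of $\Omega-\Omega_R$ is odd and integrable, with first moment at most $\|xK\|_{L^1}$. So the symbol of $\Omega_R$ is $O(|\xi|)$. Uniformly in $R$, we conclude that
\begin{align}\label{bounds}
\|\Omega_Rf\|_{L^2}\lesssim\|f_x\|_{L^2},\qquad \|[\Omega_R,b]f\|_{L^2}\lesssim\|b_x\|_{L^\infty}\|f\|_{L^2}.
\end{align}

\begin{proposition}\label{mom prop}
Let $\varphi$ satisfy \eqref{data}, and let $\tau>0$ and $0<\eta\le1$. There is $R_0=R_0(\varphi,\tau,\eta)$, independent of $\ep$, with the following property. Let $R\ge R_0$, and suppose that the solution $u$ of \eqref{eqn} with datum $\varphi$ has $T^*>\tau R$. Then $u=r+v$ on $[0,\tau R]$, where $r,v\in C([0,\tau R];H^2)\cap C^1([0,\tau R];H^1)$ satisfy \eqref{A}, \eqref{B} and \eqref{C}.
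\end{proposition}

The proof uses the following linear estimate.

\begin{lemma}\label{energy}
Let $1\le R\le\infty$, $b\in L^\infty([0,T];W^{1,\infty})$ and $f\in L^\infty([0,T];L^2)$. Suppose that $\zeta\in L^\infty([0,T];L^2)$ solves $\partial_t\zeta+\Omega_R(b\zeta)=f$ with $\zeta(0)\in L^2$. Then $\zeta\in C([0,T];L^2)$ and
\[
\|\zeta(t)\|_{L^2}\le\|\zeta(0)\|_{L^2}+\int_0^t\big(C\|b_x\|_{L^\infty}\|\zeta\|_{L^2}+\|f\|_{L^2}\big)dt'.
\]
\end{lemma}

\begin{proof}
If $\zeta\in L^\infty H^1$, then $2\langle\zeta,\Omega_R(b\zeta)\rangle=\langle\zeta,[\Omega_R,b]\zeta\rangle$, and the estimate follows from \eqref{bounds}.

In general, let $J_n$ be a standard mollifier in $x$. Then $J_n\zeta$ solves the same equation with source $J_nf-\Omega_R[J_n,b]\zeta$. By Friedrichs' lemma, $\partial_x[J_n,b]\zeta\to0$ in $L^2$ for almost every $t$, with a uniform bound. So the sources converge to $f$ in $L^1([0,T];L^2)$. The smooth case, applied to differences, shows that $J_n\zeta$ converges in $C([0,T];L^2)$. The estimate passes to the limit.
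\end{proof}

\begin{proof}[Proof of Proposition \ref{mom prop}]
Let $r$ be the solution, given by Proposition \ref{local}, of
\[
\partial_tr+\Omega_Rh(r)=F:=-(\Omega-\Omega_R)h(u),\qquad r(0)=\big(1-\chi(x_+/R)\big)\varphi .
\]
Then $v=u-r$ satisfies \eqref{B} as long as $r$ exists. In the first part of the proof, constants may depend on $\varphi$.

\smallskip
\noindent{\it Smallness of $r$.} The conservation of $P$ bounds $\|u\|_{L^2}$, and hence $\|u^p\|_{L^1}$ if $p=2$. For odd $p$ we use the conservation of $H_\ep$ as well:
\[
\|u^p\|_{L^1}\le\int(u^2+u^{p+1})\,dx\lesssim P(\varphi)+|H_\ep(\varphi)| .
\]
Let $K_R=(1-\chi(x/R))K$. By \eqref{kernel},
\[
\|\partial^jK_R\|_{L^1}+\|\partial^jK_R\|_{L^2}\lesssim R^{-1-\alpha-j},\qquad 0\le j\le2 .
\]
Young's inequality therefore gives
\begin{align}\label{F}
\|F\|_{L^2}+R\|F_x\|_{H^1}\lesssim R^{-1-\alpha}.
\end{align}

Set $X(t)=\|r(t)\|_{L^2}+R\|r_x(t)\|_{H^1}$. By \eqref{data},
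\[
X(0)\lesssim\|\varphi\|_{H^1(R/2,\infty)}+R\|\varphi'\|_{H^1(R/2,\infty)}\to0\qquad\text{as }R\to\infty .
\]
As long as $X\le1$, we have $\|r\|_{L^\infty}\lesssim1$ and $\|r_x\|_{L^\infty}\lesssim R^{-1}$. Then \eqref{en1}, \eqref{en2}, \eqref{F} and Gronwall's inequality yield
\[
X(t)\le Ce^{C\tau}\big(X(0)+\tau R^{-\alpha}\big),\qquad t\le\tau R .
\]
The right-hand side tends to zero as $R\to\infty$. By continuity, for large $R$ the solution $r$ exists on $[0,\tau R]$ and obeys this bound there. Moreover, by \eqref{bounds} and \eqref{F},
\[
R\|r_t\|_{L^\infty}\lesssim R\|\partial_xh(r)\|_{H^1}+R\|F\|_{H^1}\lesssim X+R^{-\alpha}.
\]
This proves \eqref{A} for large $R$.

\smallskip
\noindent{\it Decay of $v$.} Now fix $R$. Constants may depend on $R$, $u$ and $r$, but not on the integer $n$ below. With $b$ as in \eqref{b}, equation \eqref{B} reads $\partial_tv+\Omega_R(bv)=0$.

Let $w_n=\min(e^{x/(2R)},n)$. For $|x-y|\le R$ we have $|w_n(x)-w_n(y)|\le R^{-1}|x-y|\,w_n(y)$. So \eqref{comm} gives
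\[
\|[\Omega_R,w_n]f\|_{L^2}\lesssim\|w_nf\|_{L^2}.
\]
The functions $w_nv$ and $w_nv_x$ solve the equation of Lemma \ref{energy}, with sources
\[
[\Omega_R,w_n](bv)\qquad\text{and}\qquad[\Omega_R,w_n](bv_x+b_xv)-\Omega_R(b_xw_nv)
\]
respectively. Put $Y_n=\|w_nv\|_{L^2}+\|w_nv_x\|_{L^2}$. Since $b_x$ is bounded in the algebra $H^1$, both sources are $O(Y_n)$ in $L^2$. Lemma \ref{energy} and Gronwall's inequality give $Y_n(t)\lesssim Y_n(0)$ on $[0,\tau R]$. As $v(0)$ vanishes for $x\ge R$, the numbers $Y_n(0)$ are bounded. Letting $n\to\infty$, we obtain \eqref{C} by monotone convergence.
\end{proof}

\section{Appendix}

Here we record the local theory in the form needed above. It covers \eqref{eqn} and the forced equation for $r$, and it holds for all $0<\alpha<1$.

\begin{proposition}\label{local}
Let $1\le R\le\infty$, $|\ep|\le1$, $w_0\in H^2$ and $F\in C([0,T_0];H^2)$. The problem
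\begin{align}\label{forced}
\partial_tw+\Omega_Rh(w)=F,\qquad w(0)=w_0,
\end{align}
has a unique maximal solution, which is continuous in $H^2$ and continuously differentiable in $H^1$. Its lifespan is bounded below in terms of $T_0$, $\|w_0\|_{H^2}$ and $\sup_t\|F\|_{H^2}$, uniformly in $R$ and $\ep$. As long as $\|w\|_{W^{1,\infty}}\le B$, the solution can be continued, and
\begin{align}
\|w(t)\|_{L^2}&\le\|w_0\|_{L^2}+C_B\int_0^t\big(\|w_x\|_{L^\infty}\|w\|_{L^2}+\|F\|_{L^2}\big)dt',\label{en1}\\
\|w_x(t)\|_{H^1}&\le C\|w_0'\|_{H^1}+C_B\int_0^t\big(\|w_x\|_{L^\infty}\|w_x\|_{H^1}+\|F_x\|_{H^1}\big)dt'.\label{en2}
\end{align}
If $R=\infty$ and $F=0$, then $P$ and $H_\ep$ are conserved, and a finite lifespan $T^*$ forces $\limsup_{t\nearrow T^*}\|w_x(t)\|_{L^\infty}=\infty$.
\end{proposition}

\begin{proof}
Let $w\in L^\infty H^2$ be a solution. Then $w$, $w_x$ and $w_{xx}$ solve the equation of Lemma \ref{energy}. The coefficients are $h(w)/w$, $h'(w)$ and $h'(w)$, and the sources are $F$, $F_x$ and $F_{xx}-\Omega_R(h''(w)w_x^2)$. The derivative of each coefficient is at most $C_B|w_x|$ in absolute value. By \eqref{bounds},
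\[
\|\Omega_R(h''(w)w_x^2)\|_{L^2}\le C_B\|w_x\|_{L^\infty}\|w_x\|_{H^1}.
\]
So Lemma \ref{energy} gives \eqref{en1}, \eqref{en2} and continuity in $H^2$. The equation then gives continuous differentiability in $H^1$. The same lemma, applied to the difference of two solutions, gives uniqueness.

For existence, let $\Pi_n$ be the projection onto frequencies $|\xi|\le n$. We solve the ordinary differential equation
\[
\partial_tw_n+\Pi_n\Omega_Rh(w_n)=\Pi_nF,\qquad w_n(0)=\Pi_nw_0,
\]
in $\Pi_nL^2$. The projection disappears when the differentiated equation is paired with $\partial_x^jw_n$. Hence $w_n$ also satisfies \eqref{en1} and \eqref{en2}. It follows that $w_n$ is bounded in $L^\infty H^2$, and $\partial_tw_n$ in $L^\infty H^1$, on a time interval depending only on the stated quantities. A subsequence converges locally uniformly to a solution of \eqref{forced} in $L^\infty H^2$. The continuation criterion follows from \eqref{en1}, \eqref{en2} and Gronwall's inequality.

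Finally, let $R=\infty$ and $F=0$. Then
\[
\frac d{dt}P(w)=-\langle w,\partial_xh(w)\rangle=0,\qquad \frac d{dt}H_\ep(w)=-\langle h(w),\Omega h(w)\rangle=0 .
\]
In particular $\|w\|_{L^2}$ stays bounded. Since $\|w\|_{L^\infty}\lesssim\|w\|_{L^2}^{2/3}\|w_x\|_{L^\infty}^{1/3}$, a bound on $\|w_x\|_{L^\infty}$ is enough to continue the solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{asb} J. Angulo, M. Scialom and C. Banquet, \emph{The regularized Benjamin--Ono and BBM equations: well-posedness and nonlinear stability}, J. Differential Equations 250 (2011), 4011--4036.

\bibitem{bar} J. Barratt, \emph{Well-posedness for the generalised fractional BBM equation}, arXiv:2610.03288.

\bibitem{bbm} T. B. Benjamin, J. L. Bona and J. J. Mahony, \emph{Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{chkl} Y. Cho, G. Hwang, S. Kwon and S. Lee, \emph{On finite time blow-up for the mass-critical Hartree equations}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 467--479.

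\bibitem{eld} K. El Dika, \emph{Asymptotic stability of solitary waves for the Benjamin--Bona--Mahony equation}, Discrete Contin. Dyn. Syst. 13 (2005), 583--622.

\bibitem{frr} G. Fonseca, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{On the persistence properties for the fractionary BBM equation with low dispersion in weighted Sobolev spaces}, arXiv:2405.19613.

\bibitem{fl} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{frl} J. Fr\"ohlich and E. Lenzmann, \emph{Blowup for nonlinear wave equations describing boson stars}, Comm. Pure Appl. Math. 60 (2007), 1691--1705.

\bibitem{gl} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

\bibitem{hm} J. He and Y. Mammeri, \emph{Remark on the well-posedness of weakly dispersive equations}, ESAIM Proc. Surveys 64 (2018), 111--120.

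\bibitem{kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{ks} C. Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, Phys. D 295--296 (2015), 46--65.

\bibitem{ksw} C. Klein, J.-C. Saut and Y. Wang, \emph{On the modified fractional Korteweg--de Vries and related equations}, arXiv:2010.05081.

\bibitem{km} C. Kwak and C. Mu\~noz, \emph{Extended decay properties for generalized BBM equations}, arXiv:1802.01925.

\bibitem{lps} F. Linares, D. Pilod and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, SIAM J. Math. Anal. 46 (2014), 1505--1537.

\bibitem{nil} D. Nilsson, \emph{Extended lifespan of the fractional BBM equation}, Asymptot. Anal. 129 (2022), 239--259.

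\bibitem{tao} T. Tao, \emph{Two remarks on the generalised Korteweg de-Vries equation}, Discrete Contin. Dyn. Syst. 18 (2007), 1--14.

\end{thebibliography}

\end{document}
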